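\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Zp}{\Z_{(p')}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Hhat}{\widehat{H}}
\newcommand{\Gtil}{\widetilde{G}}
\newcommand{\Htil}{\widetilde{H}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\pit}{\pi_1^{\mathrm{top}}}
\newcommand{\pie}{\pi_1^{\textup{\'et}}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tors}{\mathrm{tors}}
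\newcommand{\ssu}{\mathrm{ssu}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\kercar}{\mathrm{kercar}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\title[The fundamental group of a homogeneous space]
{The fundamental group of a homogeneous space\\ and the exponential sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$, where $G$ is a connected linear algebraic group with $\Pic(G)=0$
and the common kernel of the characters of $H$ is connected.
Borovoi and Demarche expressed the topological fundamental group of $X$ over $\C$
in terms of the complex of character groups $\Ghat\to\Hhat$.
We give a short proof of their theorem, which uses no auxiliary homogeneous space
and yields an explicit formula for the isomorphism.
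The same method proves their theorem on the prime-to-$p$ \'etale fundamental group
in any characteristic $p\ge 0$.

\bigskip

\noindent{\scshape R\'esum\'e.}
Nous donnons une preuve courte, sans espace homog\`ene auxiliaire,
de la formule de Borovoi et Demarche qui exprime le groupe fondamental de $G/H$
(topologique, ou \'etale premier \`a $p$) au moyen du complexe $\Ghat\to\Hhat$.
\end{abstract}

\maketitle

\section{Introduction}

For a connected linear algebraic group over $\C$, algebraic descriptions of the topological
fundamental group are due to Merkurjev \cite{Mer}, Borovoi \cite{Bor98}
and Colliot-Th\'el\`ene \cite{CT}.
Homogeneous spaces with connected stabilizers were treated by Borovoi and van Hamel
\cite[Thm.~8.5]{BvH}.
Borovoi and Demarche \cite{BD} then found a formula in terms of characters
which allows certain disconnected stabilizers,
together with an \'etale version valid in any characteristic.
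Their results were published in \cite{Bor23} (topological case) and \cite{Dem} (\'etale case).
In this note we prove both formulas by a direct computation.

\begin{subsec}
For a pointed complex variety $(X,x)$, let $\pit(X,x)$ be the fundamental group of $(X(\C),x)$.
In a product of loops $\gamma\delta$, the loop $\delta$ is traversed first.
Lifting loops through $\exp\colon\C\to\C^\times$ identifies the infinite cyclic group
$\Z(1)=\pit(\Gm,1)$ with the kernel of $\exp$.
For an abelian group $A$ we put $A(-1)=\Hom(\Z(1),A)$.
\end{subsec}

\begin{notation}\label{not}
Let $k$ be an algebraically closed field, $G$ a smooth connected linear $k$-group,
$X$ a homogeneous space of $G$, and $i\colon H\hookrightarrow G$ the stabilizer of a point $x\in X(k)$.
The character groups $\Ghat$ and $\Hhat$ are finitely generated, and $\Ghat$ is free.
There are exact sequences
\[
1\to G^\ssu\to G\to G^\tor\to 1,\qquad 1\to H^\kercar\to H\to H^\mult\to 1,
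\]
where $G^\tor$ and $H^\mult$ are the diagonalizable groups with character groups $\Ghat$ and $\Hhat$.
Thus $G^\tor(k)=\Hom(\Ghat,k^\times)$ and $H^\mult(k)=\Hom(\Hhat,k^\times)$.
The group $G^\ssu$ is smooth and connected:
it is an extension of a semisimple group $G^{\mathrm{ss}}$ by the unipotent radical of $G$.

We write $\Ghat\to\Hhat$ for the complex in degrees $0$ and $1$ whose differential is
the restriction map $i^*$. For an abelian group $A$, we write $\Ext^0_\Z(\Ghat\to\Hhat,A)$
for the group of morphisms from this complex to $A[0]$ in the derived category of abelian groups.
The identity component of a group $L$ is denoted by $L^0$, and $\pi_0(L)=L/L^0$.
\end{notation}

\begin{theorem}[Theorem \ref{thm:top-bis}]\label{thm:top}
Let $k=\C$. If $\Pic(G)=0$ and $H^\kercar$ is connected, then $\pit(X,x)$ is abelian
and there is a canonical isomorphism
\[
\pit(X,x)(-1)\isoto\Ext^0_\Z(\Ghat\to\Hhat,\Z).
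\]
\end{theorem}

This is the main theorem of \cite{BD}, and Theorem 1.1 of \cite{Bor23}.
Both papers prove it by embedding $H^\mult$ in a torus and constructing three auxiliary
homogeneous spaces. The formula is carried from one space to the next by fibration sequences
and commutative diagrams, and is finally shown to be independent of the embedding.

We compute $\Ext^0_\Z$ instead with the injective resolution $\exp\colon\C\to\C^\times$ of $\Z(1)$.
The morphisms of complexes from $\Ghat\to\Hhat$ to $\C\to\C^\times$ form a Lie group,
and the null-homotopic ones form its identity component.
This Lie group is the quotient by $H^\kercar$ of the stabilizer of $x$ in the universal cover of $G$,
and the theorem follows on taking $\pi_0$.

The description of $\pit(X,x)$ as the group of components of that stabilizer is classical.
For finite $H$, the stabilizer is the fibre product considered by Borovoi and Cornulier
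\cite[Cor.~3.1]{BC}.
The use of the exponential sequence to identify Ext groups of character modules with groups
of components is also familiar; see Kottwitz \cite[\S 2]{Kot}.

The proof also shows what remains true for an arbitrary stabilizer.

\begin{proposition}[Proposition \ref{prop:H1-bis}]\label{prop:H1}
Let $k=\C$. If $\Pic(G)=0$, then for any $H$ there is a canonical isomorphism
\[
H_1(X(\C),\Z)(-1)\isoto\Ext^0_\Z(\Ghat\to\Hhat,\Z).
\]
\end{proposition}

\begin{subsec}
Now let $k$ have any characteristic $p\ge0$.
The superscript $(p')$ denotes the largest prime-to-$p$ quotient of a profinite group.
Put $\Zp=\prod_{\ell\ne p}\Z_\ell$ and
\[
\Zp(1)=\pie(\Gm,1)^{(p')}=\varprojlim_{p\nmid n}\mu_n(k),
\]
a free $\Zp$-module of rank one.
In this setting the twist $(-1)$ means $\Hom_{\mathrm{cont}}(\Zp(1),\,\cdot\,)$.
\end{subsec}

\begin{theorem}[Theorem \ref{thm:et-bis}]\label{thm:et}
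If $\Pic(G)=0$ and $H^\kercar$ is connected, then $\pie(X,x)^{(p')}$ is abelian
and there is a canonical isomorphism of topological groups
\[
\Ext^0_\Z(\Ghat\to\Hhat,\Z)\otimes_\Z\Zp\isoto\pie(X,x)^{(p')}(-1).
\]
\end{theorem}

The proof in \cite{BD} uses the same auxiliary spaces, and first establishes
a homotopy exact sequence of prime-to-$p$ fundamental groups for morphisms between them.
We need no such sequence.
We retain one idea from Brion and Szamuely \cite[Thm.~1.2(a)]{BrSz} and from \cite{BD},
that of studying a cover of $X$ through its pullback to $G$.

If $H$ is smooth and connected, then $H^\kercar=H^\ssu$ is connected and $\Hhat$ is free, so that
\[
\Ext^0_\Z(\Ghat\to\Hhat,\Z)=\coker\big[\Hom(\Hhat,\Z)\to\Hom(\Ghat,\Z)\big].
\]
Hence Theorems \ref{thm:top} and \ref{thm:et} contain the formulas of \cite{BD}
for connected stabilizers.

The note is organized as follows.
In \S\ref{s:ext} we describe $\Ext^0_\Z$ by means of an injective resolution.
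Theorem \ref{thm:top} and Proposition \ref{prop:H1} are proved in \S\ref{s:top},
and Theorem \ref{thm:et} in \S\ref{s:et}.

\section{The group $\Ext^0$}\label{s:ext}

This section contains the homological algebra common to both proofs.
For a homomorphism of abelian groups $e\colon V\to W$, put
\begin{align*}
P(e)&=\big\{(v,w)\in\Hom(\Ghat,V)\times\Hom(\Hhat,W)\ \big|\ e\circ v=w\circ i^*\big\},\\
P_0(e)&=\big\{(u\circ i^*,\,e\circ u)\ \big|\ u\in\Hom(\Hhat,V)\big\}\ \subset\ P(e).
\end{align*}

\begin{lemma}[well known]\label{lem:ext}
Suppose that $V$ and $W$ are divisible and that $e$ is surjective with torsion-free kernel $A$.
Then there are canonical isomorphisms
\[
P(e)/P_0(e)\cong\Ext^0_\Z(\Ghat\to\Hhat,A)\cong\Ext^0_\Z(\Ghat\to\Hhat,\Z)\otimes_\Z A.
\]
\end{lemma}

\begin{proof}
The complex $V\to W$, in degrees $0$ and $1$, is an injective resolution of $A$.
Morphisms to it in the derived category are therefore homotopy classes of morphisms of complexes
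\cite[Cor.~10.4.7]{Wei}.
By definition, $P(e)$ is the group of morphisms of complexes from $\Ghat\to\Hhat$ to $V\to W$,
and $P_0(e)$ is the subgroup of null-homotopic ones. This gives the first isomorphism.

For the second, resolve $\Ghat\to\Hhat$ by a bounded complex $F$ of finitely generated free groups.
Then $\Hom(F,A)=\Hom(F,\Z)\otimes A$, and tensoring with the flat $\Z$-module $A$
commutes with cohomology.
\end{proof}

\section{The topological fundamental group}\label{s:top}

Throughout this section $k=\C$.
As in \cite{BD}, the hypothesis $\Pic(G)=0$ enters through a classical fact.
It implies that $G^{\mathrm{ss}}$ is simply connected \cite[Lemme 6.9 and Remarques 6.11.3]{San},
and hence that \emph{the Lie group $G^\ssu(\C)$ is simply connected},
since the unipotent radical is contractible.

\begin{theorem}\label{thm:top-bis}
If $\Pic(G)=0$ and $H^\kercar$ is connected, then $\pit(X,x)$ is abelian
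and there is a canonical isomorphism
\[
\pit(X,x)(-1)\isoto\Ext^0_\Z(\Ghat\to\Hhat,\Z).
\]
\end{theorem}

\begin{proof}
Let $\ttt=\Hom(\Ghat,\C)$ be the Lie algebra of $G^\tor$, and put
\[
\Gtil=\big\{(g,v)\in G(\C)\times\ttt\ \big|\
\chi(g)=\exp v(\chi)\ \text{ for all }\chi\in\Ghat\big\}.
\]
Let $\Htil\subset\Gtil$ be the subgroup of pairs with $g\in H(\C)$.
Write $P=P(\exp)$ and $P_0=P_0(\exp)$; thus $P$ is a closed subgroup of $\ttt\times H^\mult(\C)$.
We construct three isomorphisms
\[
\pit(X,x)\ \cong\ \pi_0(\Htil)\ \cong\ \pi_0(P)\ \cong\ \Ext^0_\Z(\Ghat\to\Hhat,\Z)\otimes\Z(1).
\]

\emph{Step 1.}
The Lie group $\Gtil$ is an extension of the vector space $\ttt$ by $G^\ssu(\C)$,
so it is connected and simply connected.
It maps onto $G(\C)$, because $\exp\colon\ttt\to G^\tor(\C)$ is surjective.
Hence $X(\C)=\Gtil/\Htil$, and the homotopy sequence of $\Gtil\to X(\C)$
gives an isomorphism of groups $\pit(X,x)\cong\pi_0(\Htil)$.

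\emph{Step 2.}
For $h\in H(\C)$, let $w_h\in\Hom(\Hhat,\C^\times)=H^\mult(\C)$ be its image,
so that $w_h(\psi)=\psi(h)$.
The condition $(h,v)\in\Htil$ says exactly that $(v,w_h)\in P$.
Since $h\mapsto w_h$ is surjective with kernel $H^\kercar(\C)$,
the map $(h,v)\mapsto(v,w_h)$ gives an exact sequence of Lie groups
\begin{equation}\label{eq:key}
1\to H^\kercar(\C)\to\Htil\to P\to1.
\end{equation}
The kernel is connected, so $\pi_0(\Htil)\cong\pi_0(P)$.

\emph{Step 3.}
Differentiating the equation $\exp\circ\,v=w\circ i^*$ which defines $P$, we find
\[
\operatorname{Lie}P=\big\{(v,u)\in\ttt\times\Hom(\Hhat,\C)\ \big|\ v=u\circ i^*\big\}.
\]
The exponential map of $P$ sends $(u\circ i^*,u)$ to $(u\circ i^*,\exp\circ\,u)$, so its image is $P_0$.
In a commutative Lie group, the image of the exponential map is the identity component.
Thus $\pi_0(P)=P/P_0$, and Lemma \ref{lem:ext} gives the third isomorphism.

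In particular $\pit(X,x)$ is abelian, and twisting by $(-1)$ finishes the proof.
\end{proof}

\begin{remark}
Explicitly, lift a loop at $x$ to a path $t\mapsto g_t$ in $G(\C)$, with $g_0=1$ and $g_1\in H(\C)$.
The class of the loop in $P/P_0$ is that of the pair $(v,w)$ given by
\[
v(\chi)=\int_0^1 d\log\chi(g_t)\quad(\chi\in\Ghat),\qquad
w(\psi)=\psi(g_1)\quad(\psi\in\Hhat).
\]
So the isomorphism is functorial in $(G,H)$, and for a torus $G$ with $H=1$
it is the usual identification $\pit(G,1)(-1)=\Hom(\Ghat,\Z)$.
The isomorphism of \cite{BD} is obtained from this last case by transport along morphisms of pairs
that are surjective on $\pit$. The two isomorphisms therefore coincide.
\end{remark}

\begin{proposition}\label{prop:H1-bis}
If $\Pic(G)=0$, then for any $H$ there is a canonical isomorphism
\[
H_1(X(\C),\Z)(-1)\isoto\Ext^0_\Z(\Ghat\to\Hhat,\Z).
\]
\end{proposition}

\begin{proof}
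Above, the connectedness of $H^\kercar$ was used only in the last sentence of Step 2.
Without it, \eqref{eq:key} gives an exact sequence
\[
\pi_0(H^\kercar)\to\pi_0(\Htil)\to\pi_0(P)\to1.
\]
As $\pi_0(P)$ is abelian, it suffices to show that the first map lands in the commutator subgroup.
The commutative linear group $H/[H,H]$ is the product of $H^\mult$ and a vector group.
Hence $H^\kercar/[H,H]$ is connected, and every component of $H^\kercar$ meets $[H,H]$.
Finally $[H,H](\C)\times\{0\}=[\Htil,\Htil]$, because $\Htil$ maps onto $H(\C)$
and $\ttt$ is commutative.
\end{proof}

\section{Arbitrary characteristic}\label{s:et}

We now prove Theorem \ref{thm:et} by the same three steps,
with $n$-th roots of characters in place of their logarithms.
Stabilizers, kernels and fibre products are taken in the sense of schemes; $H$ need not be smooth.

\begin{theorem}\label{thm:et-bis}
If $\Pic(G)=0$ and $H^\kercar$ is connected, then $\pie(X,x)^{(p')}$ is abelian
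and there is a canonical isomorphism of topological groups
\[
\Ext^0_\Z(\Ghat\to\Hhat,\Z)\otimes_\Z\Zp\isoto\pie(X,x)^{(p')}(-1).
\]
\end{theorem}

Put $T=G^\tor$. For every integer $n\ge1$, let
\[
G_n=G\times_{T,n}T,\qquad H_n=H\times_{T,n}T,\qquad M_n=H^\mult\times_{T,n}T
\]
be the fibre products along the $n$-th power map $T\to T$.
They form projective systems for divisibility:
the map from level $mn$ to level $n$ raises the second coordinate to the power $m$.
The group $G_n$ is an extension of $T$ by $G^\ssu$, so it is smooth and connected.
It maps onto $G$, and $X=G_n/H_n$.

We use two known facts about a smooth connected linear group $G$.
First, $\pie(G,1)^{(p')}$ is commutative (Miyanishi \cite{Miy}; see \cite[Prop.~1.1(a)]{BrSz}).
Second, every invertible regular function on $G$ is a constant multiple of a character
(Rosenlicht \cite[Thm.~3]{Ros}).

\begin{lemma}\label{lem:kummer}
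Suppose that $\Pic(G)=0$, and let $\Gamma$ be a finite group of order $n$ prime to $p$.
Then every continuous homomorphism $\pie(G,1)\to\Gamma$ is trivial on the image of $\pie(G_n,1)$.
\end{lemma}

\begin{proof}
The image of the homomorphism is abelian and killed by $n$, so it embeds in a power of $\mu_n(k)$.
It is therefore enough to show that every $\mu_n$-torsor over $G$ becomes trivial over $G_n$.
Since $\Pic(G)=0$, the Kummer sequence shows that such a torsor is obtained
by extracting an $n$-th root of an invertible function $c\chi$, with $c\in k^\times$ and $\chi\in\Ghat$.
For $(g,t)\in G_n$ we have $c\chi(g)=(c^{1/n}\chi(t))^n$.
\end{proof}

\begin{subsec}\emph{Proof of Theorem \ref{thm:et-bis}.}

\emph{Step 1.}
The varieties $X_n=G_n/H_n^0$ form a projective system of pointed connected
Galois \'etale covers of $X$, with groups $\pi_0(H_n)$.
Let $(Y,y)\to(X,x)$ be any pointed connected Galois \'etale cover of degree $n$ prime to $p$.
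By Lemma \ref{lem:kummer} it splits over $G_n$,
so the orbit map $G_n\to X$ lifts to a morphism $f\colon G_n\to Y$ with $f(1)=y$.
The two morphisms
\[
G_n\times H_n^0\to Y,\qquad (g,h)\mapsto f(gh)\quad\text{and}\quad(g,h)\mapsto f(g),
\]
lift the same morphism to $X$ and agree at $(1,1)$.
Their source is connected, so they are equal \cite[Cor.~5.3.3]{Sz}.
Thus $f$ factors through $X_n$, that is, $X_n$ dominates $Y$. It follows that
\[
\pie(X,x)^{(p')}=\varprojlim_n\pi_0(H_n)^{(p')}.
\]

\emph{Step 2.}
The homomorphism $H_n\to M_n$ is surjective with connected kernel $H^\kercar$,
so $\pi_0(H_n)=\pi_0(M_n)$.
Write $\Ghat_\Q=\Ghat\otimes\Q$ and $\Hhat_\Q=\Hhat\otimes\Q$, and put
\[
E=\big(\Ghat_\Q\oplus\Hhat\big)\big/\big\{(\chi,-i^*\chi)\ \big|\ \chi\in\Ghat\big\}.
\]
Let $E_n\subset E$ be the image of $\frac1n\Ghat\oplus\Hhat$.
The group $M_n$ is diagonalizable with character group $E_n$,
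where $(\chi/n,\psi)$ is the character $(m,t)\mapsto\chi(t)\psi(m)$.
The transition maps of the $M_n$ are dual to the inclusions among the $E_n$, whose union is $E$.
Now $\pi_0(M_n)=\Hom((E_n)_\tors,k^\times)$, an abelian group of order prime to $p$. Therefore
\[
\pie(X,x)^{(p')}=\varprojlim_n\Hom((E_n)_\tors,k^\times)=\Hom(E_\tors,k^\times).
\]

\emph{Step 3.}
Let $V$ be the $\Q$-vector space $\Hom(\Q,k^\times)$, and let $e\colon V\to k^\times$ be evaluation at $1$.
Since $k^\times$ is divisible, $e$ is surjective.
Its kernel is $\Hom(\Q/\Z,k^\times)=\Zp(1)$, so Lemma \ref{lem:ext} applies to $e$.
By adjunction,
\[
\Hom(\Ghat,V)=\Hom(\Ghat_\Q,k^\times),\qquad\Hom(\Hhat,V)=\Hom(\Hhat_\Q,k^\times),
\]
and the definition of $E$ then gives $\Hom(E,k^\times)=P(e)$.

The homomorphism $E\to\Hhat_\Q$, $(a,\psi)\mapsto i^*a+\psi\otimes1$,
becomes an isomorphism after tensoring with $\Q$, so its kernel is $E_\tors$.
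Applying the exact functor $\Hom(\,\cdot\,,k^\times)$ to $0\to E_\tors\to E\to\Hhat_\Q$,
we get an exact sequence
\[
\Hom(\Hhat,V)\to P(e)\to\Hom(E_\tors,k^\times)\to0.
\]
The first map is $u\mapsto(u\circ i^*,e\circ u)$, with image $P_0(e)$.
Lemma \ref{lem:ext} and Step 2 now give
\[
\Ext^0_\Z(\Ghat\to\Hhat,\Z)\otimes\Zp(1)\ \cong\ P(e)/P_0(e)\ \cong\ \pie(X,x)^{(p')}.
\]
The left-hand group is a finitely generated $\Zp$-module, so its subgroups of finite index are open.
The isomorphism is thus continuous, and it is a homeomorphism by compactness.
Twisting by $(-1)$ proves the theorem.
\qed
\end{subsec}

\end{document}
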